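\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{paralist}
\usepackage[linesnumbered,lined,boxed]{algorithm2e}
\newenvironment{proof}{\noindent{\bf Proof: }}{\hfill\rule{2mm}{2mm}\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{fact}{Fact}[section]

\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\alg}{\mathsf{ALG}}
\newcommand{\val}{\mathsf{v}}
\newcommand{\ratio}{\mathsf{r}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\live}{\mathcal{L}}
\newcommand{\load}{\mathsf{load}}

\title{Streaming Maximization over $k$-Extendible Systems and $k$-Systems:\\ The Optimal Ratios Are $k\ln k$ and $k^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
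We study the maximization of a linear or submodular function over an independence system whose items are read once, in adversarial order, with limited memory. Offline, greedy has ratio $k$ for linear objectives on every $k$-system. In a stream, the known ratios are $O(k\log k)$ for $k$-extendible systems (Feldman and Haba, 2019) and $k^2+\epsilon$ for $k$-systems (Crouch and Stubbs, 2014), while the known lower bound for both classes is $k$. It has been open whether a ratio $O(k)$ is achievable.

We show that it is not, and determine the optimal ratios. For $k$-extendible systems the optimal ratio is $(1\pm o(1))\,k\ln k$. For $k$-systems it is $(1\pm o(1))\,k^2$, and it is exactly $k^2$ for every $k\ge2$ when the objective is linear. The upper bounds hold for all non-negative submodular functions, with memory nearly linear in the rank. The lower bounds hold for linear functions and against randomized algorithms with unbounded time: a better ratio requires memory linear in the length of the stream.

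In contrast, an intersection of $k$ matroids admits the ratio $4k+2$ for monotone functions, even if it is accessed only through the independence oracle of the intersection. Hence three classes on which offline greedy has the same guarantee have streaming ratios of three different orders.
\end{abstract}

\section{Introduction}\label{sec:intro}

\paragraph{Streaming Maximization over an Independence System.}
A ground set $\Omega$ of $N$ items is equipped with a downward closed family $\I\subseteq2^\Omega$ of \emph{feasible} sets and a submodular function $f:2^\Omega\to\mathbb{R}_+$. The items arrive one at a time in an adversarial order. The algorithm sees $\I$ through an independence oracle and $f$ through a value oracle, and may ask only about items that have arrived. After the last item it must output a solution to
\[
\max\ f(S)\qquad\text{s.t.}\qquad S\in\I .
\]
The \emph{rank} $\rho$ is the largest size of a feasible set. A \emph{semi-streaming} algorithm stores a number of items that is nearly linear in $\rho$, however long the stream is.

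Three classes of constraints are standard. We write $S+u$ for $S\cup\{u\}$, and call an inclusion-wise maximal feasible subset of $X\subseteq\Omega$ a \emph{base} of $X$.
\begin{compactitem}
\item $\I$ is an \emph{intersection of $k$ matroids} if it consists of the sets independent in each of $k$ matroids on $\Omega$.
\item $\I$ is \emph{$k$-extendible}~\cite{Mes06} if, whenever $S\subseteq T\in\I$, $u\notin T$ and $S+u\in\I$, there is $Y\subseteq T\setminus S$ with $|Y|\le k$ and $(T\setminus Y)+u\in\I$.
\item $\I$ is a \emph{$k$-system}~\cite{Jen76,KH78} if $|I|\le k|B|$ for every $X\subseteq\Omega$, every base $B$ of $X$ and every feasible $I\subseteq X$.
\end{compactitem}
Each class is contained in the next. Offline, greedy has ratio $k$ on all three when $f$ is linear~\cite{Jen76,KH78}, and ratio $k+1$ when $f$ is monotone~\cite{FNW78}. If $f(S)=|S|$, then keeping every item that fits gives the ratio $k$ in a stream as well.

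Once items have different values, the streaming guarantees diverge. For intersections of $k$ matroids, with a separate oracle for each matroid, ratios $O(k)$ are known~\cite{CK15,CGQ15,FKK18}. For $k$-systems and linear $f$, Crouch and Stubbs~\cite{CS14} obtained $k^2+\epsilon$. Feldman and Haba~\cite{FH19} improved this to $O(k\log k)$ for $k$-extendible systems. Haba et al.~\cite{HKFK20} extended these results to submodular functions, with ratios $O(k\log k)$ and $O(k^2\log k)$. The strongest lower bound we know of for either class is the bound $k-\epsilon$ of Feldman, Norouzi-Fard, Svensson and Zenklusen~\cite{FNSZ22}, which uses unit values. These works leave open whether the factors beyond $k$ are necessary.

\paragraph{Approximation Ratio.}
Let $\opt:=\max_{S\in\I}f(S)$, and let $\alg$ be the value of the output. An algorithm has ratio $\ratio$ if $\E[\alg]\ge\opt/\ratio$ on every instance and every arrival order.

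\subsection{Our Results and Techniques}

We close the gaps for both classes, including the leading constants. The main contribution is the pair of hardness results. To match them, we first sharpen the threshold algorithms of~\cite{CS14,FH19,HKFK20}.

\begin{theorem}\label{th:alg}
Given $k$ and an upper bound $\rho$ on the rank, there is a polynomial-time single-pass algorithm that stores $O(k^{1/3}\rho\log(k\rho))$ items and, for every non-negative submodular $f$, has ratio
\[
k\ln k+k\ln\ln k+O(k)\ \text{ on $k$-extendible systems},\qquad k^2+O(k^{5/3})\ \text{ on $k$-systems}.
\]
It is deterministic if $f$ is monotone.
\end{theorem}

The next two theorems apply to randomized algorithms with unbounded computational power, and to all sufficiently large $N$.

\begin{theorem}[Hardness for $k$-Extendible Systems]\label{th:ext}
There is an absolute constant $c$ such that, for every $k\ge8$, any single-pass algorithm with ratio at most $k\ln k-k\ln\ln k-ck$ on $k$-extendible systems uses $\Omega(N/(k\ln k)^3)$ bits of memory. This holds even if $f$ is linear with item values in $\{1,\dots,k\}$ and the rank is $O(k^4\log k)$.
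\end{theorem}

\begin{theorem}[Hardness for $k$-Systems]\label{th:sys}
For every integer $k\ge2$ and every $\delta\in(0,1)$, any single-pass algorithm with ratio $k^2-\delta$ on $k$-systems uses $\Omega(\delta^2N/k^8)$ bits of memory. This holds even if $f$ is linear and the rank is bounded by a function of $k$ and $\delta$.
\end{theorem}

Thus the ratio of Crouch and Stubbs is optimal for every $k\geq 2$, and the logarithm of Feldman and Haba cannot be removed.

One might suspect that the loss comes from having a single independence oracle, rather than one for each matroid. For intersections of $k$ matroids accessed in this way, Feldman et al.~\cite{FNSZ22} point out a gap between their lower bound $k-\epsilon$ and the upper bound $O(k\log k)$ of~\cite{HKFK20}. A small change to the exchange algorithm of~\cite{CK15,CGQ15} shows that here the right order is $k$.

\begin{theorem}[Matroid Intersection with One Oracle]\label{th:matroid}
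If $f$ is monotone and $\I$ is an intersection of $k$ matroids, then there is a deterministic polynomial-time single-pass algorithm with ratio $4k+2$ that stores $O(\rho)$ items and uses only the independence oracle of $\I$.
\end{theorem}

\paragraph{Our Techniques.}
We start from the hardness constructions of Chan, Jiang, Tang and Wu~\cite{CJTW17} for online vector packing with free disposal. Their items arrive in phases and look alike within a phase. The \emph{good} item of a phase is drawn only after the algorithm has decided what to keep. The good items of all phases fit together, whereas a \emph{bad} item consumes capacity that the later phases need. In this way, $d$ phases and $d$ knapsack dimensions force a ratio of order $d$. Feldman et al.~\cite{FNSZ22} use a similar scheme, with $k$ phases and partition matroids, for their streaming lower bound.

In these constructions every phase costs one unit of the parameter $k$, since inserting one bad item can force a removal in every later phase. Our task is to fit many more than $k$ phases into a $k$-extendible system. We use a vector packing instance in which the items of a phase have a common size $\tau$, equal to their value, and about $k/\tau$ phases have size $\tau$. In the dimensions of those phases, all loads agree modulo $\tau$. We \emph{stagger} their capacities evenly modulo $\tau$, so that an extra item of size $\sigma\le\tau$ overflows only about a $\sigma/\tau$ fraction of them, whatever the current solution is. The number of overflowing dimensions is then about $\sum_{\tau\ge\sigma}\frac k\tau\cdot\frac\sigma\tau\approx k$, while the number of phases is $\sum_\tau\frac k\tau\approx k\ln k$.

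For $k$-systems we stack many levels of $k$ phases each, with rapidly growing values. An item of a later level displaces all but a $1/k$ fraction of the bad items of an earlier one. The algorithm loses one factor $k$ within each level and another between levels, but the cardinality of a base suffers only one of these losses at a time.

Our algorithms are analyzed, as in~\cite{CJTW17,CK15,CGQ15}, by comparing the optimum with the set of all items ever accepted.

\subsection{Related Work}

\paragraph{Free Disposal.}
An online algorithm with free disposal holds one feasible set, and may drop items from it but never recover them. Chan et al.~\cite{CJTW17} gave an $O(k)$-competitive algorithm for $k$-sparse vector packing with constant slack, together with nearly matching lower bounds. They consider neither memory bounds nor general independence systems. The ratios in Theorems~\ref{th:ext} and~\ref{th:sys} are also lower bounds in their model when the constraint is given by an oracle (see Section~\ref{sec:preli}).

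\paragraph{Threshold Algorithms.}
Keeping one greedy solution per value threshold, and merging these from the top, is the method of~\cite{CS14}. Merging only thresholds that are about a factor $k$ apart is the idea of~\cite{FH19}, and marginal values were brought into this framework in~\cite{HKFK20}. We also use the retirement of low thresholds~\cite{BMKK14} and subsampling for non-monotone functions~\cite{CGQ15,FKK18}. Cui et al.~\cite{CHT22} give streaming algorithms for a $k$-system combined with knapsack constraints. Our claim in Theorem~\ref{th:alg} concerns the leading constants; we do not claim that the orders of magnitude are new.

\paragraph{Matroids and Matchings.}
With separate oracles, constants better than $4k$ are known for two matroids~\cite{GJS21} and for a hypergraph $b$-matching combined with one matroid~\cite{HS21}. Assadi, Jiang and Xiang~\cite{AJX26} proved that the ratio $2$ is optimal for semi-streaming matching. Random arrival order is studied in~\cite{BFLS26}.

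\paragraph{Future Work.}
For $k$-extendible systems our bounds differ by $O(k\log\log k)$, and the exact ratio for a fixed small $k$ remains open. For $k$-systems the rank of our hard instances is exponential in a polynomial of $k/\delta$. Some exponential growth is unavoidable, since by Lemma~\ref{lemma:opt} the best single threshold gives the ratio $O(k\log\rho)$ for linear $f$. It would be interesting to find the exact trade-off between ratio and rank.

\section{Preliminaries}\label{sec:preli}

We write $[n]:=\{1,\dots,n\}$, $x^+:=\max\{x,0\}$ and $f(u|X):=f(X+u)-f(X)$. Every single item is assumed feasible, as the others can be discarded on arrival. We need two known facts.

\begin{fact}[\cite{Mes06}]\label{fact:exchange}
In a $k$-extendible system, if $B$ is a base of $X$ and $I\subseteq X$ is feasible, then $|I\setminus B|\le k|B\setminus I|$.
\end{fact}
\begin{proof}
Starting from $I$, insert the items of $B\setminus I$ one by one. Apply the definition each time, with $S$ equal to the part of $B$ already present. Every insertion removes at most $k$ items, all from $I\setminus B$. The final set is feasible and contains $B$, so it equals $B$.
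\end{proof}

\begin{fact}[Lemma 2.2 in \cite{BFNS14}]\label{fact:sample}
Let $g$ be non-negative and submodular, and let $A$ be a random set containing each item with probability at most $q$, not necessarily independently. Then $\E[g(A)]\ge(1-q)\,g(\emptyset)$.
\end{fact}

\paragraph{Memory Model.}
In the hardness results, an algorithm with $s$ bits of memory is any procedure that is in one of $2^s$ states after each item. It has free access to random bits, and may use unlimited time and space while processing an item or computing its output. Items have names of $O(\log N)$ bits, and queries and the output refer to items by name. A query may name only items that have arrived; a restriction of this kind is necessary~\cite{FNSZ22}.

\paragraph{Phased Families.}
Consider $d$ phases with $n$ \emph{slots} $(t,1),\dots,(t,n)$ in each phase $t\in[d]$. The slots of phase $t$ have a common value $c_t>0$, and a number $g_t\in[n]$ is fixed. A choice of sets $G_t\subseteq[n]$ with $|G_t|=g_t$ declares the slot $(t,j)$ \emph{good} if $j\in G_t$, and \emph{bad} otherwise. A \emph{phased family} with parameters $(\Gamma,\beta)$ assigns to each choice $(G_1,\dots,G_d)$ an independence system on the slots, such that the following hold.
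\begin{compactitem}
\item[(H1)] Whether a set of slots from phases $1,\dots,t$ is feasible depends only on $G_1,\dots,G_{t-1}$.
\item[(H2)] The set of all good slots is feasible. Its value is $\Gamma=\sum_tc_tg_t$.
\item[(H3)] In every feasible set, the bad slots have total value at most $\beta$.
\end{compactitem}
The following indexing argument turns such a family into a memory lower bound.

\begin{lemma}[Good Items Are Forgotten]\label{lemma:hide}
If an algorithm with $s$ bits of memory has ratio $\ratio$ on all systems of a phased family, with the linear objective given by the values $c_t$, then
\[
\frac1\ratio\le\frac\beta\Gamma+\frac{s+2}n .
\]
\end{lemma}
\begin{proof}
Draw the sets $G_t$ uniformly, and draw a uniform \emph{tag} $y_{t,j}\in[n]$ for every slot, all independently. The slot $(t,j)$ is occupied by an item named $(t,j,y_{t,j})$, and the $N=dn$ items arrive phase by phase. By Yao's principle we may fix the random bits of the algorithm.

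We let the oracles ignore tags, and give a fixed answer to any query about a phase that has not started. This changes no answer to a legal query. An output naming two items in one slot is invalid, and we replace it by the empty set.

Fix a phase $t$, and condition on $G_1,\dots,G_{t-1}$ and on the tags of the earlier phases. By (H1), the state $Z$ at the end of phase $t$ is a function of $y_{t,1},\dots,y_{t,n}$ alone. The output is determined by $Z$ and by the remaining randomness $\Xi$, which consists of $G_t,\dots,G_d$ and the tags of the later phases. Note that $\Xi$ is independent of the tags of phase $t$.

For each state $z$, define
\[
\pi_z(j,y):=\Pr_\Xi\big[\text{the run continued from $z$ outputs }(t,j,y)\ \big|\ j\in G_t\big],\qquad X_z:=\sum_{j\in[n]}\pi_z(j,y_{t,j}).
\]
The expected number of good items of phase $t$ in the output equals $\frac{g_t}n\,\E[X_Z]$.

We have $\sum_y\pi_z(j,y)\le1$. Hence, for fixed $z$, the terms of $X_z$ are independent, lie in $[0,1]$ and have mean at most $1/n$. Since $2^x\le1+x$ on $[0,1]$, we get $\E[2^{X_z}]\le(1+1/n)^n\le e$. By Jensen's inequality,
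\[
\E[X_Z]\le\log_2\E\big[2^{X_Z}\big]\le\log_2\sum_z\E\big[2^{X_z}\big]\le s+2 .
\]
Summing over the phases, the good items in the output have expected value at most $(s+2)\Gamma/n$. By (H2) and (H3), it follows that $\Gamma/\ratio\le\E[\alg]\le\beta+(s+2)\Gamma/n$.
\end{proof}

For an online algorithm with free disposal, the inequality holds with $\rho$ in place of $s+2$. Indeed, the set it holds at the end of phase $t$ has at most $\rho$ items and is independent of $G_t$.

\section{Streaming Algorithms}\label{sec:alg}

\subsection{Threshold Algorithm}

\paragraph{Notation.}
The algorithm has parameters $\epsilon\in(0,\frac14]$ and $q\in(0,1]$, and an integer \emph{period} $b\ge1$. Define the thresholds $\theta_j:=(1+\epsilon)^j$ for $j\in\mathbb{Z}$. Let $h:=\lceil\log_{1+\epsilon}\frac1\epsilon\rceil$ and $R:=(1+\epsilon)^h$, so that $\frac1\epsilon\le R\le\frac2\epsilon$. Every item $u$ receives a value $\val(u)$ on arrival, and $\val(X):=\sum_{u\in X}\val(u)$.

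\paragraph{Algorithm Intuition.}
Algorithm~\ref{alg:main} keeps a greedy solution $S_j$ for each threshold, storing only the non-empty ones. An item is offered to the $h$ thresholds just below its value. This window is wide enough that these thresholds account for almost all of the value. It is also narrow enough that, for large $k$, the stored items contribute only a lower-order term to our bound on $\opt$.

\begin{algorithm}[!ht]
\SetAlgoLined
$\mu\leftarrow0$; every $j\in\mathbb{Z}$ is \emph{live}, with $S_j\leftarrow\emptyset$\;
\For{each arriving item $u$}{
$\mu\leftarrow\max\{\mu,f(u|\emptyset)\}$\;
retire every $j$ with $\theta_{j+h}\le\epsilon^2\mu/\rho$, and erase $S_j$\;
$\val(u)\leftarrow f\big(u\,\big|\bigcup_{j\text{ live}}S_j\big)$ and $J(u)\leftarrow\{j:\theta_j\le\val(u)<\theta_{j+h}\}$\;
toss one coin, which shows heads with probability $q$\;
\lIf{heads}{add $u$ to every live $S_j$ with $j\in J(u)$ and $S_j+u\in\I$}
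}
\For{$c=0,\dots,b-1$}{
$T_c\leftarrow\emptyset$\;
scan the live sets $S_j$ with $j\equiv c\pmod b$ in decreasing order of $j$, adding to $T_c$ every item that keeps it feasible\;
}
\Return the set $T$ among $T_0,\dots,T_{b-1}$ that maximizes $\val(T)$\;
\caption{Threshold Algorithm}\label{alg:main}
\end{algorithm}

A live non-empty set $S_j$ satisfies $\epsilon^2\mu/(\rho R)<\theta_j\le\mu$. Hence there are $O(\frac1\epsilon\log\frac\rho\epsilon)$ such sets at any time, each with at most $\rho$ items.

\subsection{Approximation Analysis}

From now on, $\mu$ and $S_j$ denote final values. Let $\live$ be the set of indices that are never retired; it does not depend on the coins. Let $A$ be the set of items that are ever stored, and define
\[
W:=\sum_{j\in\live}\theta_j|S_j|,\qquad\eta:=\rho\sum_{j\notin\live}\theta_{j+h}.
\]
Summing the geometric series and using $\mu\le\opt$ gives $\eta\le\epsilon(1+\epsilon)\mu\le2\epsilon\cdot\opt$. An item added to $S_j$ has value less than $\theta_{j+h}=R\theta_j$, so
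\begin{equation}\label{eq:A}
\val(A)\le RW+\eta .
\end{equation}

The set with respect to which $\val(u)$ is defined contains all earlier items of $T$, and consists of earlier items of $A$. Submodularity therefore gives, for every $O\subseteq\Omega$,
\begin{equation}\label{eq:sub}
f(T)\ge f(\emptyset)+\val(T),\qquad f(O\cup A)\le f(\emptyset)+\val(A)+\sum_{o\in O}\val(o)^+ .
\end{equation}
It remains to compare $W$ with an optimal solution and with the output.

\begin{lemma}\label{lemma:opt}
In a $k$-system, every feasible set $O$ satisfies
\[
\E\Big[\sum_{o\in O}\val(o)^+\Big]\le\frac\epsilon{1-\epsilon}\Big(\big(k+\tfrac1q-1\big)\E[W]+\eta\Big).
\]
\end{lemma}
\begin{proof}
If $\val(o)>0$, then $J(o)=\{i-h+1,\dots,i\}$, where $\theta_i\le\val(o)<\theta_{i+1}$. Therefore
\[
\sum_{j\in J(o)}\theta_j=\frac{\theta_{i+1}(1-1/R)}\epsilon\ge\frac{1-\epsilon}\epsilon\,\val(o).
\]
With $O_j:=\{o\in O:j\in J(o)\}$, this gives $\sum_o\val(o)^+\le\frac\epsilon{1-\epsilon}\sum_j\theta_j|O_j|$. The retired indices contribute at most $\eta$ to the last sum.

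Fix $j\in\live$. Let $O'_j$ consist of the items of $O_j$ that fitted into $S_j$ on arrival but whose coin showed tails. The coin of an item is independent of the past, so $\E|O'_j|\le\frac{1-q}q\,\E|S_j|$. Every other item of $O_j$ either belongs to $S_j$ or cannot be added to it. Thus $S_j$ is a base of $S_j\cup(O_j\setminus O'_j)$, and $|O_j\setminus O'_j|\le k|S_j|$.
\end{proof}

\begin{lemma}\label{lemma:merge}
We have $\epsilon W\le\kappa\cdot\val(T)$, where
\begin{compactitem}
\item[(a)] $\kappa=(1+\epsilon)k$ in a $k$-system, if $b=1$;
\item[(b)] $\kappa=\epsilon b\big(1+\frac k{(1+\epsilon)^b-1}\big)$ in a $k$-extendible system.
\end{compactitem}
\end{lemma}
\begin{proof}
Fix $c$. For $j\in\live$ with $j\equiv c\pmod b$, let $T^j$ be the set $T_c$ just after $S_j$ is scanned. It is a base of the union of the sets scanned so far, and each of its items has value at least $\theta_j$.

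(a) We have $|S_j|\le k|T^j|$. Hence
\[
\val(T)\ge\sum_{j\in\live}(\theta_j-\theta_{j-1})|T^j|\ge\frac\epsilon{1+\epsilon}\cdot\frac Wk .
\]

(b) Let $a_j$ be the number of items added while $S_j$ is scanned. In the sums below, $i$ and $j$ range over the live indices congruent to $c$. By Fact~\ref{fact:exchange},
\[
|S_j|\le|S_j\cap T^j|+k|T^j\setminus S_j|\le a_j+k\sum_{i>j}a_i .
\]
Multiplying by $\theta_j$ and summing, we obtain
\[
\sum_j\theta_j|S_j|\le\Big(1+\frac k{(1+\epsilon)^b-1}\Big)\sum_i\theta_ia_i\le\Big(1+\frac k{(1+\epsilon)^b-1}\Big)\val(T_c).
\]
The claim follows by summing over the $b$ residues $c$.
\end{proof}

\paragraph{Proof of Theorem~\ref{th:alg}.}
We may assume that $k$ is larger than a suitable constant. Set $\epsilon:=k^{-1/3}$. Take $q:=1$ if $f$ is monotone, and $q:=\epsilon$ otherwise. Let $O$ be an optimal solution. Then $\E[f(O\cup A)]\ge(1-\epsilon)\opt$, either by monotonicity or by Fact~\ref{fact:sample} with $g(X):=f(O\cup X)$. Combining \eqref{eq:A}, \eqref{eq:sub} and Lemma~\ref{lemma:opt} gives
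\[
(1-\epsilon)\opt\le f(\emptyset)+\Big(\frac R\epsilon+\frac{k+1/\epsilon}{1-\epsilon}\Big)\E[\epsilon W]+\frac\eta{1-\epsilon}.
\]
Here $R/\epsilon\le2/\epsilon^2=2\epsilon k$, $1/\epsilon\le\epsilon k$ and $\eta\le2\epsilon\cdot\opt$. By Lemma~\ref{lemma:merge} and \eqref{eq:sub},
\[
\opt\le(1+O(\epsilon))\,k\kappa\cdot\E[f(T)].
\]

For $k$-systems, take $b:=1$. The ratio is $k^2+O(k^{5/3})$.

For $k$-extendible systems, take $b:=\lceil\log_{1+\epsilon}(1+k\ln k)\rceil$. Since $\ln(1+\epsilon)\ge\frac\epsilon{1+\epsilon}$,
\[
\kappa\le\big((1+\epsilon)\ln(1+k\ln k)+\epsilon\big)\Big(1+\frac1{\ln k}\Big)=\ln k+\ln\ln k+O(1).
\]
As $\epsilon\ln k=O(1)$, the ratio is $k\ln k+k\ln\ln k+O(k)$.\hfill\rule{2mm}{2mm}

\medskip
If $f$ is linear, then $\opt=\val(O)$ and \eqref{eq:A} is not needed. With $q=b=1$ and any small $\epsilon$, the two lemmas give the ratio $(1+O(\epsilon))k^2$ for every $k$. This recovers the bound of~\cite{CS14}.

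\subsection{Matroid Intersection: Proof of Theorem~\ref{th:matroid}}

\paragraph{Algorithm.}
We maintain one feasible set $S$, initially empty. When $u$ arrives, set $\val(u):=f(u|S)$ and $U:=\{u\}$. Scan $S$ in non-increasing order of value, adding each item to $U$ if this keeps $U$ feasible. Let $Y_u$ be the set of items of $S$ that are left out. If $\val(u)>2\val(Y_u)$, we accept $u$ and replace $S$ by $U$. Otherwise we discard $u$.

\paragraph{Analysis.}
Let $A$ be the set of all items ever accepted, and let $A_x:=\{a\in A:\val(a)\ge x\}$. For an item $u$ and $i\in[k]$, let $p_i(u)$ be the largest $x>0$ such that $A_x$ spans $u$ in the $i$-th matroid. Set $p_i(u):=0$ if there is no such $x$.

\begin{claim}\label{claim:evict}
Every item $u$ satisfies $\val(Y_u)\le\sum_{i\in[k]}p_i(u)$.
\end{claim}
\begin{proof}
In the $i$-th matroid, $S+u$ contains at most one circuit $C_i$, and this circuit contains $u$. An item $y$ is left out only if it completes some $C_i$. In that case, the other items of $C_i\setminus\{u\}$ were scanned before $y$. Hence $C_i\setminus\{u\}\subseteq A_{\val(y)}$, and $\val(y)\le p_i(u)$. Since $y$ never enters $U$, no other item completes $C_i$.
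\end{proof}

Let $O$ be an optimal solution. It is independent in the $i$-th matroid, so $A_x$ spans at most $|A_x|$ of its items. Integrating over $x>0$ gives $\sum_{o\in O}p_i(o)\le\val(A)$. By Claim~\ref{claim:evict}, the discarded items of $O$ thus satisfy $\val(O\setminus A)\le2k\,\val(A)$.

Accepting $u$ increases $\val(S)$ by at least $\val(Y_u)$, so the final set $S$ satisfies $\val(A)\le2\val(S)$. As in \eqref{eq:sub}, we have $f(S)\ge f(\emptyset)+\val(S)$, and
\[
\opt\le f(O\cup A)\le f(\emptyset)+\val(A)+\val(O\setminus A)\le f(\emptyset)+(4k+2)\val(S)\le(4k+2)f(S).
\]
This proves Theorem~\ref{th:matroid}.

\section{Hardness for $k$-Extendible Systems: Proof of Theorem~\ref{th:ext}}\label{sec:ext}

We construct a phased family of vector packing constraints, with one dimension per phase, and show that all of its systems are $k$-extendible. We identify items with their slots.

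\paragraph{Distribution of Hard Instances.}
Let
\[
K:=\lfloor k/\ln k\rfloor,\qquad a:=k-K,\qquad C_0:=k^3 .
\]
Since $k\ge8$, we have $a\ge K+1$. For each \emph{type} $\tau\in[K]$ there are $p_\tau:=\lfloor a/(\tau+1)\rfloor\ge1$ phases. The phases are ordered by non-decreasing type, and $\tau_t$ denotes the type of phase $t$. Their number $d=\sum_\tau p_\tau$ satisfies
\begin{equation}\label{eq:d}
k\ln k\ \ge\ d\ \ge\ a(\ln K-1)-K\ =\ k\ln k-k\ln\ln k-O(k).
\end{equation}

Phase $t$ has $n\ge C_0$ items, of which $g_t:=\lfloor C_0/\tau_t\rfloor$ are good. Each item $u$ of phase $t$ has value $\tau_t$ and the weight vector
\[
\w_u(i)=\begin{cases}\tau_t,&\text{if $i=t$, or if $i>t$ and $u$ is bad;}\\0,&\text{otherwise,}\end{cases}\qquad i\in[d].
\]
The capacities are defined by $C_t:=C_{t-1}+\tau_t/p_{\tau_t}$ for $t\in[d]$. A set $S$ is feasible if
\[
\load_i(S):=\sum_{u\in S}\w_u(i)\le C_i\qquad\text{for all }i\in[d].
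\]

The capacities increase with $t$, and $C_d=C_0+\sum_{\tau\le K}\tau\le C_0+K^2$. The $p_\tau$ capacities of type $\tau$ are equally spaced modulo $\tau$, at distance $\tau/p_\tau$. Each phase contributes at most $C_d$ items to a feasible set, so the rank is $O(k^4\log k)$.

\begin{claim}\label{claim:ext-family}
This is a phased family with $\beta=C_0+K^2$ and $d-\ln k\le\Gamma/\beta\le d$.
\end{claim}
\begin{proof}
Let $S$ consist of items from phases $1,\dots,t$. For $i>t$ we have $\load_i(S)\le\load_t(S)$ and $C_i\ge C_t$. Hence $S$ is feasible if and only if it satisfies the first $t$ constraints. These depend only on $G_1,\dots,G_{t-1}$, which proves (H1).

The good items put a load $g_t\tau_t\in[C_0-K,C_0]$ on dimension $t$. This proves (H2), with $d(C_0-K)\le\Gamma\le dC_0$. Every bad item has weight equal to its value in dimension $d$, which proves (H3). Finally, $K+K^2\le k^2$ gives $\Gamma/\beta\ge d(1-1/k)\ge d-\ln k$.
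\end{proof}

The next lemma is where the staggering of the capacities is used.

\begin{lemma}[Few Dimensions Overflow]\label{lemma:overflow}
Let $T$ be feasible, and let $u\notin T$ be an item of type $\sigma$. Then $T+u$ violates at most $k-\sigma$ constraints.
\end{lemma}
\begin{proof}
A violated dimension $i$ has $\w_u(i)=\sigma$, and hence $\tau_i\ge\sigma$. It also satisfies $C_i-\load_i(T)\in[0,\sigma)$.

Fix a type $\tau\ge\sigma$, and let $\lambda$ be the total value of the bad items of $T$ whose type is less than $\tau$. In a dimension $i$ of type $\tau$, these items contribute exactly $\lambda$. Every other item contributes $0$ or $\tau$. So $\load_i(T)\equiv\lambda\pmod\tau$ for all dimensions $i$ of type $\tau$.

Consequently, such a dimension is violated only if $C_i$ lies in $[\lambda,\lambda+\sigma)$ modulo $\tau$. This half-open arc contains at most $\lceil\sigma p_\tau/\tau\rceil$ of the equally spaced capacities. The total number of violated dimensions is therefore strictly less than
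\[
\sum_{\tau=\sigma}^K\Big(\frac{\sigma a}{\tau(\tau+1)}+1\Big)\le a+(K-\sigma+1)=k-\sigma+1 .
\]
Being an integer, it is at most $k-\sigma$.
\end{proof}

\begin{lemma}\label{lemma:extendible}
Every system in the family is $k$-extendible.
\end{lemma}
\begin{proof}
Let $S\subseteq T$ be feasible, and let $u\notin T$ be an item of type $\sigma$ such that $S+u$ is feasible. List the bad items of $T\setminus S$ in non-decreasing order of phase. Let $Y_1$ consist of the first $\sigma$ of them, or of all of them if there are fewer. Put $T':=T\setminus Y_1$.

Suppose that $T'+u$ violates dimension $i$. We claim that $T'\setminus S$ contains an item of phase $i$.

A bad item of phase at most $i$ has weight at least $1$ in dimension $i$. If $Y_1$ contained $\sigma$ such items, we would have $\load_i(T'+u)\le\load_i(T)\le C_i$. So it contains fewer. By the choice of $Y_1$, it then contains \emph{all} bad items of $T\setminus S$ of phase at most $i$. It follows that every item of $T'\setminus S$ with positive weight in dimension $i$ belongs to phase $i$. At least one such item exists, because $S+u$ satisfies constraint $i$. This proves the claim.

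Form $Y_2$ by choosing one such item for each dimension $i$ violated by $T'+u$. The excess in dimension $i$ is at most $\sigma$, and the chosen item has weight $\tau_i\ge\sigma$ there. Hence $(T\setminus(Y_1\cup Y_2))+u$ is feasible. Every dimension violated by $T'+u$ is also violated by $T+u$, so Lemma~\ref{lemma:overflow} gives $|Y_1|+|Y_2|\le\sigma+(k-\sigma)=k$.
\end{proof}

\paragraph{Memory Bound.}
Suppose that an algorithm with $s$ bits has ratio $\ratio\le d-\ln k-1$ on $k$-extendible systems. By Claim~\ref{claim:ext-family}, $\ratio\le\Gamma/\beta-1$. Lemmas~\ref{lemma:hide} and~\ref{lemma:extendible} then give
\[
\frac{s+2}n\ge\frac1{\Gamma/\beta-1}-\frac1{\Gamma/\beta}\ge\frac1{d^2}.
\]
Since $N=dn$, we get $s\ge N/d^3-2$. Together with \eqref{eq:d}, this proves Theorem~\ref{th:ext}.

\section{Hardness for $k$-Systems: Proof of Theorem~\ref{th:sys}}\label{sec:sys}

A $k$-system only restricts the sizes of bases. This allows one valuable item to displace a large number of cheap ones, as long as a $1/k$ fraction of them remains.

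\paragraph{Distribution of Hard Instances.}
Let $L:=\lceil2k^3/\delta\rceil$ and $M:=Lk^2+1$. There are $d=kL$ phases, grouped into $L$ consecutive \emph{levels} of $k$ phases each. For each level $\ell\in[L]$, define
\[
m_\ell:=kM^{L-\ell},\qquad e_\ell:=k\sum_{i>\ell}m_i\le\frac{km_\ell}{M-1}=\frac{m_\ell}{Lk}.
\]
Each phase of level $\ell$ has $n\ge m_1$ items of value $1/m_\ell$, of which $m_\ell-e_\ell$ are good. A set $S$ is feasible if it obeys the following rules at every level $\ell$.
\begin{compactitem}
\item[(A)] For each phase $t$ of level $\ell$, the items of $S$ in phase $t$, together with the bad items of $S$ in the earlier phases of level $\ell$, number at most $m_\ell$.
\item[(B)] If $S$ contains an item of a level later than $\ell$, then $S$ has at most $m_\ell/k$ bad items of level $\ell$.
\end{compactitem}
Both rules are preserved under taking subsets.

We write $X_\ell$ for the part of a set $X$ in level $\ell$. By rule (A) for the last phase of level $\ell$, a feasible set $I$ has at most $m_\ell$ bad items in that level. The same rule covers all items of $I_\ell$ except the good items of the first $k-1$ phases. Since $k\ge2$, it follows that
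\begin{equation}\label{eq:level}
|I_\ell|\le m_\ell+(k-1)(m_\ell-e_\ell)\le km_\ell-e_\ell,\qquad\text{and hence}\qquad\sum_{i>\ell}|I_i|\le e_\ell .
\end{equation}
In particular, the rank is at most $km_1$, which depends only on $k$ and $\delta$.

\begin{claim}\label{claim:sys-family}
This is a phased family with $\Gamma/\beta\ge k^2-\delta/2$.
\end{claim}
\begin{proof}
Let $S$ consist of items from phases $1,\dots,t$. Rule (A) for a later phase either follows from rule (A) for phase $t$ or is trivial. Rule (B) is vacuous for the level of $t$ and all later levels. The remaining rules depend only on $G_1,\dots,G_{t-1}$, which proves (H1).

The good items obey both rules, so (H2) holds with $\Gamma=\sum_\ell k(1-e_\ell/m_\ell)\ge kL-1$.

The bad items of a feasible set have value at most $1$ in the last level that the set meets, and at most $1/k$ in each earlier level. So (H3) holds with $\beta=1+(L-1)/k$. Finally,
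\[
\frac\Gamma\beta\ge\frac{k(kL-1)}{L+k-1}=k^2-\frac{k^3-k^2+k}{L+k-1}\ge k^2-\frac{k^3}L\ge k^2-\frac\delta2 ,
\]
as claimed.
\end{proof}

\begin{lemma}\label{lemma:system}
Every system in the family is a $k$-system.
\end{lemma}
\begin{proof}
Let $B$ be a base of $X$, and let $I\subseteq X$ be feasible. Let $\lambda$ be the first level in which $B$ has more than $m_\lambda/k$ bad items, with $\lambda:=L+1$ if there is none.

Consider a level $\ell\le\min\{\lambda,L\}$ and an item $x\in X_\ell\setminus B$. The set $B+x$ is infeasible. By the choice of $\lambda$, it obeys rule (B) at all levels before $\ell$. So it violates rule (A) or rule (B) at level $\ell$. If it violates rule (A), then $|B_\ell|\ge m_\ell$.

\emph{Levels $\ell<\lambda$.} We show that $|I_\ell|\le k|B_\ell|$. This is clear if $X_\ell\subseteq B$, and it follows from \eqref{eq:level} if $|B_\ell|\ge m_\ell$. In the remaining case, $X_\ell\setminus B$ is non-empty and each of its items is blocked by rule (B) at level $\ell$. Then $B$ contains all good items of $X_\ell$, and exactly $m_\ell/k$ bad items of level $\ell$. Since $I_\ell$ has at most $m_\ell$ bad items, again $|I_\ell|\le k|B_\ell|$.

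\emph{Levels $\ell\ge\lambda$, when $\lambda\le L$.} By rule (B), the set $B$ has no item of a level later than $\lambda$. So rule (B) at level $\lambda$ blocks no item of $X_\lambda$, and either $|B_\lambda|\ge m_\lambda$ or $X_\lambda\subseteq B$. In the first case, \eqref{eq:level} gives
\[
\sum_{\ell\ge\lambda}|I_\ell|\le(km_\lambda-e_\lambda)+e_\lambda\le k|B_\lambda| .
\]
In the second case, we use $e_\lambda\le m_\lambda/k<|B_\lambda|$ to get
\[
\sum_{\ell\ge\lambda}|I_\ell|\le|B_\lambda|+e_\lambda\le2|B_\lambda|\le k|B_\lambda| .
\]
Adding the bounds over all levels yields $|I|\le k|B|$.
\end{proof}

\paragraph{Memory Bound.}
Suppose that an algorithm with $s$ bits has ratio $k^2-\delta$ on $k$-systems. By Lemma~\ref{lemma:hide}, Claim~\ref{claim:sys-family} and Lemma~\ref{lemma:system},
\[
\frac{s+2}n\ge\frac1{k^2-\delta}-\frac1{k^2-\delta/2}\ge\frac\delta{2k^4}.
\]
Since $n=N/(kL)$ and $L=O(k^3/\delta)$, we get $s=\Omega(\delta^2N/k^8)$. This proves Theorem~\ref{th:sys}.

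\end{document}
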